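\documentclass[twoside]{article}

\usepackage{a4wide, amsmath, amsthm, amssymb, mathptmx}

\theoremstyle{plain}
\newtheorem{Thm}{\sc Theorem}[section]
\newtheorem{Theorem}[Thm]{\sc Theorem}
\newtheorem{Corollary}[Thm]{\sc Corollary}
\newtheorem{Proposition}[Thm]{\sc Proposition}
\newtheorem{Lemma}[Thm]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\cExt}{{\mathcal E}xt}
\newcommand{\cHom}{{\mathcal H}om}
\DeclareMathOperator{\ch}{ch}
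\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title{Higgs--de Rham flows on varieties with arbitrary normal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a normal projective variety in characteristic $p$ with a smooth big open subset $U$ that lifts modulo $p^2$. Langer proved that if $X$ has $F$-liftable singularities in codimension $2$, then a semistable reflexive sheaf with an integrable $\lambda$-connection, of rank $\le p$ and with vanishing discriminant, is locally free on $U$ and starts a Higgs--de Rham flow.

We remove the assumption on singularities, also in the logarithmic case. For this the discriminant has to be corrected by local terms, and we show that the uncorrected statement is false in every characteristic. The correction vanishes if the obstruction to lifting the Frobenius morphism lies in the tight closure of zero. We prove that this happens for log canonical pairs in characteristic $p>5$ with a liftable log resolution, so for such pairs Langer's theorem holds with the usual discriminant. The bound on $p$ is optimal.
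\end{abstract}

\section*{Introduction}

In \cite[Theorem 2]{Si} C. Simpson proved that on a complex projective manifold a semistable reflexive Higgs sheaf with vanishing first and second Chern numbers is a vector bundle. This allows one to describe the Higgs side of his correspondence in numerical terms. The result was extended to regular loci of klt varieties by D. Greb, S. Kebekus, T. Peternell and B. Taji in \cite{GKPT}. In characteristic $p>0$ harmonic metrics are replaced by the inverse Cartier transform of A. Ogus and V. Vologodsky \cite{OV} and by the Higgs--de Rham flows of G. Lan, M. Sheng and K. Zuo \cite{LSZ}. With these tools A. Langer proved Bogomolov's inequality and local freeness for Higgs sheaves of rank $\le p$ on smooth projective varieties liftable modulo $p^2$ (see \cite{La-Inv} and \cite{La-JEMS}).

\medskip

The strongest known results for singular varieties in positive characteristic are also due to Langer. For strongly semistable sheaves without a Higgs field, \cite[Theorem 0.1]{La-Simpson} allows all normal singularities. But for sheaves with a $\lambda$-connection, both Bogomolov's inequality \cite[Theorem 0.4]{La-Bog} and the local freeness theorem \cite[Theorem 0.2]{La-Simpson} require $F$-liftable singularities in codimension $2$. The logarithmic version \cite[Theorem 6.1]{La-Simpson} imposes further conditions on all strata of the boundary. An $F$-liftable singularity is $F$-split, so already the cone over a supersingular elliptic curve is excluded (see \cite{KT} for more on the surface case). The aim of this paper is to remove these assumptions.

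\medskip

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $X$ be a normal projective $k$-variety of dimension $n\ge 2$ and let $D$ be a reduced effective Weil divisor on $X$, possibly zero. We fix a smooth big open subset $U\subset X$ on which $D_U=D\cap U$ has normal crossings, and a lifting $(\tilde U,\tilde D_U)$ of $(U,D_U)$ to $W_2(k)$. Nothing is assumed about $X$, $D$ or the lifting along $X\setminus U$.

Let $(V,\nabla)$ be a reflexive $\cO_X$-module of rank $r\le p$ with an integrable logarithmic $\lambda$-connection, where $\lambda\in k$. In Section 2 we attach to every point $x\in X$ of codimension $2$ a number $\delta_x(V,\nabla)\ge 0$. It depends only on the punctured spectrum of $\cO_{X,x}$ with the induced data, it is bounded independently of $(V,\nabla)$, and it vanishes for $x\in U$. The \emph{corrected discriminant} is the form
$$\int_X\hD(V,\nabla):=\int_X\Delta(V)+2r\sum_x\delta_x(V,\nabla)\,[x],$$
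where $\int_X\Delta(V)$ is the discriminant form from \cite{La-Inters} and $[x]$ denotes intersection with the closure of $x$.

\begin{Theorem}\label{main}
Let $H$ be an ample line bundle on $X$. If $(V,\nabla)$ is slope $H$-semistable of rank $r\le p$ then
$$\int_X\hD(V,\nabla)H^{n-2}\ge 0.$$
In the case of equality the following assertions hold:
\begin{enumerate}
\item $V|_U$ is locally free.
\item $\int_X\hD(V,\nabla)=0$ and $(V,\nabla)$ is slope semistable for every nef multi-polarization.
\item If $N^\bullet$ is a Griffiths transverse filtration for which $\Gr_NV$ is a slope $H$-semistable Higgs sheaf, then $\Gr_NV|_U$ is locally free and $(\Gr_NV)^{**}$ satisfies (2).
\item $(V,\nabla)|_U$ starts a canonical Higgs--de Rham flow of vector bundles, and the reflexive extensions of all its terms satisfy (2).
\end{enumerate}
\end{Theorem}

The next theorem says when no correction is needed. We call $(X,D)$ \emph{tightly $F$-liftable} at $x$ if the obstruction to lifting the Frobenius morphism on the punctured spectrum of $\cO_{X,x}$ lies in the tight closure of zero (see Definition \ref{def-tight}). For $F$-liftable singularities this obstruction is zero. We call $(X,D)$ \emph{log liftable} at $x$ if over some neighbourhood of $x$ there is a log resolution $f:Y\to X$, which is an isomorphism over $U$, such that $(\tilde U,\tilde D_U)$ extends to a lifting of $(Y,B)$. Here $B$ is the sum of the strict transform of $D$ and the reduced exceptional divisor.

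\begin{Theorem}\label{main-tight}
\begin{enumerate}
\item The inverse Cartier transform multiplies the discriminants of all reflexive systems of Hodge sheaves of level $<p$ by $p^2$ if and only if $(X,D)$ is tightly $F$-liftable at all points of codimension $2$. In this case $\hD=\Delta$.
\item Let $p>5$. If $(X,D)$ is log canonical and log liftable at a point $x$ of codimension $2$, then it is tightly $F$-liftable at $x$.
\end{enumerate}
\end{Theorem}

So Theorem \ref{main} contains \cite[Theorem 0.2 and Corollary 0.3]{La-Simpson}. Its version for multi-polarizations (Theorem \ref{main-multi}) contains \cite[Theorem 6.1]{La-Simpson}, with no conditions on the strata of $D$. We also get the following result.

\begin{Corollary}\label{main-lc}
Assume that $p>5$ and that $(X,D)$ is log canonical and log liftable at all codimension $2$ points of $X$ lying outside $U$. Then Theorem \ref{main} holds with $\Delta$ in place of $\hD$.
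\end{Corollary}

Unlike $F$-liftability, these assumptions hold for every sufficiently general reduction of a log canonical pair from characteristic zero. Our last theorem shows that the correction in Theorem \ref{main} cannot be omitted, and that none of the three assumptions of Corollary \ref{main-lc} can be dropped.

\begin{Theorem}\label{main-examples}
For every $p$ there exist a normal projective threefold $X$ with a lifting of $U=X_{reg}$, an ample line bundle $H$, and a slope $H$-stable reflexive Higgs sheaf $(V,\theta)$ of rank $2$ (with $D=0$), such that $\int_X\Delta(V)H=0$, but $V|_U$ is not locally free and $\int_X\Delta(V)\ne0$. One can arrange either of the following:
\begin{enumerate}
\item $X$ is log liftable in codimension $2$, and it is klt if $p\le5$;
\item if $p>5$, $X$ has canonical singularities and the lifting extends to the whole $X$.
\end{enumerate}
\end{Theorem}

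The proofs in \cite{La-Simpson} restrict a Higgs--de Rham sequence to liftable hypersurfaces and play the growth of some lengths against boundedness. We keep the second idea, but we measure the lengths of local Ext modules at one well chosen point. This needs no restriction theorem and no induction on the dimension, and it works in the same way on and off $D$. It is close in spirit to Shepherd-Barron's proof that $F$-divided sheaves are locally free (see \cite{dS}).

The main step towards Theorem \ref{main-tight} (2) is an extension theorem for sections of all Frobenius pullbacks of the sheaf of logarithmic $1$-forms. For the $1$-forms themselves it was proven by P. Graf in \cite{Gr} and, for imperfect residue fields, by T. Kawakami and K. Sato in \cite[Theorem 5.9]{KS}. We do not know whether every tightly $F$-liftable singularity is log canonical.

\medskip

The paper is organized as follows. Section 1 lists the known results that we use. In Section 2 we define the corrected discriminant and prove Theorem \ref{main-tight} (1). Theorem \ref{main} is proven in Section 3 and Theorem \ref{main-tight} (2) in Section 4. Section 5 contains the examples and an application in characteristic zero.

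\subsection*{Notation}

Except in Section 5, the data $k,X,D,U$ and $(\tilde U,\tilde D_U)$ are as above. An open subset is \emph{big} if its complement has codimension $\ge2$. We set $\Omega=\Omega^1_U(\log D_U)$ and $T=\Omega^*$. The absolute Frobenius morphism of any scheme is denoted by $F$, and $F^{[e]}\cE=(F^{e*}\cE)^{**}$. Sheaves are coherent, filtrations are finite with torsion free quotients, and $\ell$ denotes length.

If $x\in X$ has codimension $2$, we set $R_x=\cO_{X,x}$ and $P_x=\Spec R_x\setminus\{x\}$. Note that $P_x$ is a regular one-dimensional scheme that maps to $U$. For multilinear forms $\alpha,\beta$ on $N^1(X)^{n-2}$ we write $\alpha\ge\beta$ if $\alpha-\beta$ is non-negative on all collections of nef line bundles.

\section{Preliminaries}

In this section we recall what we need about Chern classes, boundedness and the inverse Cartier transform.

\subsection{Chern classes and boundedness}

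Let $\cE$ be a reflexive $\cO_X$-module of rank $r$. By \cite[Section 5]{La-Inters} the formula
\begin{equation}\label{ch2}
\int_X\ch_2(\cE)L_1\ldots L_{n-2}=\lim_{e\to\infty}\frac{\chi(X,c_1(L_1)\ldots c_1(L_{n-2})\cdot F^{[e]}\cE)}{p^{2e}}
\end{equation}
defines a real valued symmetric multilinear form on $N^1(X)$. Here $c_1(L)\cdot\cF=\cF-L^{-1}\otimes\cF$ in the Grothendieck group. This form can be computed on very general complete intersection surfaces, and it has the usual meaning if $\cE$ is locally free or $X$ is smooth. The discriminant is
$$\int_X\Delta(\cE)=\int_Xc_1(\cE)^2-2r\int_X\ch_2(\cE),$$
where the first term is Mumford's intersection number on such a surface. The discriminant is multiplied by $p^2$ under $F^{[1]}$ and it does not change under reflexive twists by Weil divisors (see also \cite[2.1]{La-Simpson}).

\begin{Theorem}[{\cite[Theorem 0.2]{La-Bog}}]\label{boundedness}
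Let $L=(L_1,\ldots,L_{n-1})$ be a collection of ample line bundles. Consider a set of reflexive sheaves $\cE$ on $X$ of fixed rank and fixed $L$-degree. Assume that on this set $\mu_{\max,L}(\cE)$ is bounded from above and the numbers $\int_X\ch_2(\cE)L_1\ldots\widehat{L_i}\ldots L_{n-1}$, $i=1,\ldots,n-1$, are bounded from below. Then this set is bounded.
\end{Theorem}

By Grothendieck's theorem (see \cite[Proposition 2.5]{La-Simpson}), boundedness on a projective scheme is preserved by taking kernels, cokernels, images and $\cHom$. Using partial resolutions by sums of line bundles, we see that it is also preserved by each functor $\cExt^i(\cdot,\cO)$.

\subsection{Modules with a $\lambda$-connection}

For brevity, a \emph{$\lambda$-connection} means a non-zero reflexive $\cO_X$-module $V$ with a $k$-linear map $\nabla:V|_U\to V|_U\otimes\Omega$ such that $\nabla(fv)=f\nabla v+\lambda v\otimes df$ and $\nabla^2=0$. By reflexivity this agrees with the notion used in \cite{La-Simpson}. For $\lambda=0$ we speak of a \emph{Higgs sheaf}. Slope semistability is tested on $\nabla$-invariant subsheaves. We often omit $\nabla$ from the notation.

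A \emph{system of Hodge sheaves of level $w$} is a Higgs sheaf $(\cE,\theta)$ with a decomposition $\cE=\cE^0\oplus\ldots\oplus\cE^w$ into non-zero summands such that $\theta(\cE^i)\subset\cE^{i-1}\otimes\Omega$. If the rank is $\le p$ then $w<p$. A decreasing filtration $N^\bullet$ of a $\lambda$-connection is \emph{Griffiths transverse} if $\nabla N^i\subset N^{i-1}\otimes\Omega$. In this case $(\Gr_NV)^{**}$ is a system of Hodge sheaves, after we drop the zero summands.

\begin{Theorem}[{\cite[Theorem 5.6]{La-Bog}}]\label{Simpson-filtration}
A slope semistable $\lambda$-connection has a canonical Griffiths transverse filtration, called Simpson's filtration, whose associated graded is a slope semistable torsion free Higgs sheaf.
\end{Theorem}

\subsection{The inverse Cartier transform}

We use the description of the inverse Cartier transform of \cite{OV} and \cite{Sc} by exponential twisting (see \cite{LSZ-exp} and \cite[Section 8]{La-Bog}). Cover $U$ by affine open sets $U_\alpha$ with liftings of the Frobenius morphism compatible with $\tilde D_U$. Their differences form a cocycle $h_{\alpha\beta}$ with values in $F^*T$. Its class $\ob\in H^1(U,F^*T)$ is the obstruction to lifting $F$ to $(\tilde U,\tilde D_U)$.

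Let $(\cE,\theta)$ be a system of Hodge sheaves of level $<p$. A local section $h$ of $F^*T$ acts on $F^*\cE$ by an operator $\theta(h)$. These operators commute and any product of $p$ of them vanishes. So we can glue the sheaves $F^*\cE|_{U_\alpha}$ by
$$\exp\theta(h_{\alpha\beta})=\sum_{j<p}\frac{\theta(h_{\alpha\beta})^j}{j!}.$$
The resulting sheaf has a natural integrable logarithmic connection. We write $C^{-1}\cE$ for its reflexive extension to $X$. It has the following properties.
\begin{enumerate}
\item[(C1)] On $U$ the sheaf $C^{-1}\cE$ is locally isomorphic to $F^*\cE$.
\item[(C2)] The subsheaves $C^{-1}(\cE^0\oplus\ldots\oplus\cE^i)$ form a filtration, and the reflexive hull of its associated graded is $F^{[1]}\cE$.
\item[(C3)] The same gluing gives a bijection between saturated Higgs subsheaves of $\cE$ and saturated invariant subsheaves of $C^{-1}\cE$. It multiplies $c_1$ by $p$. In particular, $C^{-1}$ preserves slope semistability.
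\end{enumerate}
The first two properties are clear from the construction. The last one follows from the equivalence \cite[Theorem 2.8]{OV} on $U\setminus D$, since a saturated subsheaf is determined by its generic fibre.

A \emph{Higgs--de Rham flow} on $U$ is an infinite sequence of vector bundles obtained by applying alternately $\Gr$, for Griffiths transverse filtrations by subbundles, and $C^{-1}$ (see \cite[Definition 1.10]{La-Simpson}).

\section{Local contributions to the discriminant}

In this section we express the change of the discriminant under $\Gr$ and $C^{-1}$ as a sum of local terms, and we use these terms to define $\hD$. Throughout, $x\in X$ is a point of codimension $2$, $(R,\fm)=R_x$ and $P=P_x$.

\subsection{Defect of a filtration}

A reflexive $R$-module $G$ is maximal Cohen--Macaulay. So if $(a,b)\subset R$ has finite colength then
\begin{equation}\label{multiplicity}
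\ell\left(G/(a^i,b^j)G\right)=ij\cdot\rk G\cdot\ell(R/(a,b)).
\end{equation}
For a vector bundle $M$ on $P$ with a filtration $N^\bullet$ we set
$$Q(M)=\bigoplus_i\coker\left(\Gamma(P,N^i)\to\Gamma(P,N^i/N^{i+1})\right).$$
The next lemma is proven by Monsky's method from \cite{Mo}.

\begin{Lemma}\label{limit}
The limit $d_x(M,N):=\lim_{e\to\infty}p^{-2e}\ell(Q(F^{e*}M))$ exists. If $R$ is regular then it equals $\ell(Q(M))$.
\end{Lemma}

\begin{proof}
For a vector bundle $W$ on $P$ let $Q_e(W)=Q(F^{e*}M\otimes W)$. This is an $R$-linear functor of $W$, and $Q_e(W)$ is a quotient of a reflexive module of rank $\rk M\cdot\rk W$. The classes of the extensions $0\to N^{i+1}\to N^i\to N^i/N^{i+1}\to0$ lie in $\fm$-power torsion modules, so they are killed by an $\fm$-primary ideal $I$. Hence $b^{p^e}$ kills $Q_e(W)$ for all $b\in I$. Therefore $Q_e(W)$ has finite length. Given $0\ne c\in\fm$, we choose $b\in I$ so that $(c,b)$ has finite colength, and \eqref{multiplicity} gives $\ell(Q_e(W)/cQ_e(W))=O(p^e)$.

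If $W$ and $W'$ have the same rank, there are maps between them in both directions whose compositions are multiplication by some $0\neq c\in\fm$. So $\ell(Q_e(W))-\ell(Q_e(W'))=O(p^e)$. We apply this to $F_*\cO_P$ and to the trivial bundle of rank $p^n$. Let $\ell_e=\ell(Q_e(\cO_P))$. By the projection formula $Q_e(F_*\cO_P)=F_*Q_{e+1}(\cO_P)$, and this module has length $p^{n-2}\ell_{e+1}$. Thus $\ell_{e+1}-p^2\ell_e=O(p^e)$ and the limit exists. If $R$ is regular then $F$ is flat and $Q(F^{e*}M)=F^{e*}Q(M)$.
\end{proof}

For a filtered reflexive sheaf $V$ on $X$ we call $d_x(V,N):=d_x(V|_P,N)$ the \emph{defect} of the filtration at $x$. If $x$ is a regular point, this is the length of $(\Gr_NV)^{**}/\Gr_NV$ at $x$. The following formula refines \cite[Lemma 2.3]{La-Simpson}.

\begin{Lemma}\label{defect-formula}
If $V$ has rank $r$ then
$$\int_X\Delta(V)=\int_X\Delta((\Gr_NV)^{**})+2r\sum_xd_x(V,N)\,[x].$$
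\end{Lemma}

\begin{proof}
The sheaf $F^{[e]}V$ is filtered by the $F^{[e]}N^i$, and the associated graded embeds into $F^{[e]}((\Gr_NV)^{**})$. The cokernel is supported in a closed subset of codimension $\ge2$ that does not depend on $e$. Its stalk at $x$ is $Q(F^{e*}V|_P)$. So the numerators in \eqref{ch2} for $(\Gr_NV)^{**}$ and for $V$ differ by $\sum_x\ell(Q(F^{e*}V|_{P_x}))\,[x]\,L_1\ldots L_{n-2}$. Both sheaves have the same $c_1$, and the formula follows by passing to the limit.
\end{proof}

\begin{Corollary}\label{lower-bound}
Consider a bounded set of reflexive sheaves of rank $r$ with finitely many determinants. For any ample line bundles $M_1,\ldots,M_{n-2}$, the numbers $\int_X\Delta(\cE)M_1\ldots M_{n-2}$ are bounded from below on this set.
\end{Corollary}

\begin{proof}
Choose a line bundle $A$ such that all $\cE\otimes A$ are globally generated. General $r-1$ sections of $\cE\otimes A$ are linearly independent on a big open subset, so they give a saturated subsheaf $(A^{-1})^{\oplus(r-1)}\subset\cE$. By Lemma \ref{defect-formula} the discriminant of $\cE$ is at least that of $(A^{-1})^{\oplus(r-1)}\oplus(\det\cE\otimes A^{r-1})$.
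\end{proof}

\subsection{Tightly $F$-liftable singularities}

Let $\ob_x\in H^1(P,F^*T)$ be the restriction of $\ob$, and let $J_e\subset R$ be the annihilator of $F^{e*}\ob_x\in H^1(P,F^{(e+1)*}T)$. The ideals $J_e$ have finite colength and $J_e^{[p]}\subset J_{e+1}$.

\begin{Definition}\label{def-tight}
The pair $(X,D)$ is \emph{tightly $F$-liftable} at $x$ if $\bigcap_eJ_e\ne0$. In general we set
$$\varepsilon_x=\inf\left\{p^{-2e}\ell(R/(a,b)):\ e\ge0,\ a,b\in J_e\right\}.$$
\end{Definition}

The condition $\bigcap J_e\neq 0$ says that $\ob_x$ lies in the tight closure of zero, in the sense of \cite{HH}, in the local cohomology module $H^1(P,F^*T)=H^2_\fm(\Gamma(P,F^*T))$. If $x\in U$, or if $(X,D)$ is $F$-liftable at $x$ with respect to the given lifting, then $\ob_x=0$ and $\varepsilon_x=0$.

For a system of Hodge sheaves $\cE$ of rank $r$ and level $<p$, let $g_x(\cE)$ be the defect of the filtration (C2). By Lemma \ref{defect-formula} we have
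\begin{equation}\label{Cartier-formula}
\int_X\Delta(C^{-1}\cE)=p^2\int_X\Delta(\cE)+2r\sum_xg_x(\cE)\,[x].
\end{equation}

\begin{Lemma}\label{gain}
We have $0\le g_x(\cE)\le\varepsilon_x\sum_ii^2\rk\cE^i$.
\end{Lemma}

\begin{proof}
Let $c\in J_e$. On $P$ we can write $c\cdot F^{e*}h_{\alpha\beta}=\xi_\alpha-\xi_\beta$ for some sections $\xi_\alpha$ of $F^{(e+1)*}T$. For $s\in\Gamma(P,F^{(e+1)*}\cE^i)$ we set
$$s_\alpha=c^i\exp\left(\theta(\xi_\alpha/c)\right)s=\sum_{j=0}^ic^{i-j}\,\frac{\theta(\xi_\alpha)^js}{j!}.$$
These sections are regular and $s_\alpha=\exp(\theta(F^{e*}h_{\alpha\beta}))s_\beta$. So they glue to a section of the $i$-th step of the filtration of $F^{e*}C^{-1}\cE|_P$, and this section lifts $c^is$. Hence $c^i$ kills the $i$-th summand of $Q(F^{e*}C^{-1}\cE|_P)$.

Now let $a,b\in J_{e_0}$ and $q=p^{e-e_0}$, where $e\ge e_0$. Then $a^q,b^q\in J_e$, so by \eqref{multiplicity} this summand has length at most $i^2q^2\rk\cE^i\cdot\ell(R/(a,b))$. We divide by $p^{2e}$, let $e\to\infty$, and take the infimum over $e_0,a,b$.
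\end{proof}

\begin{Proposition}\label{characterization}
The following conditions are equivalent:
\begin{enumerate}
\item $(X,D)$ is tightly $F$-liftable at $x$,
\item $\varepsilon_x=0$,
\item $g_x(\cE)=0$ for every system of Hodge sheaves $\cE$ of level $<p$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $0\ne c\in\bigcap J_e$ and choose $b\in J_0$ so that $(c,b)$ has finite colength. Then $c,b^{p^e}\in J_e$ and $\ell(R/(c,b^{p^e}))=p^e\ell(R/(c,b))$. This proves $(1)\Rightarrow(2)$. Lemma \ref{gain} gives $(2)\Rightarrow(3)$.

Assume (3). Take $\cE^1=\cO_X$, let $\cE^0$ be the reflexive extension of $T$, and let $\theta(1)\in T\otimes\Omega$ be the identity. On $U$, the sheaf $C^{-1}\cE$ is the extension of $\cO_U$ by $F^*T$ with class $\pm\ob$. Therefore $\lim p^{-2e}\ell(R/J_e)=g_x(\cE)=0$.

An element $a$ lies in $J_{e+j}$ if and only if $F^{e*}\ob_x$ is killed by the map $\cO_P\to F^j_*\cO_P$ that sends $1$ to $a$. So every $R$-linear map $F^j_*R\to R$ sends $J_{e+j}$ into $J_e$. We now use \cite[Theorem 5.5]{PT}. It says that if $I_e\supset\fm^{[p^e]}$ are ideals in a complete $F$-finite local domain $A$ of dimension $d$, and some non-zero map $F_*A\to A$ sends each $I_{e+1}$ into $I_e$, then $\lim p^{-ed}\ell(A/I_e)>0$ if and only if $\bigcap I_e=0$. Choose $e_0$ with $\fm^{[p^{e_0}]}\subset J_0$, and take $I_e=J_{e-e_0}\hat R$ for $e\ge e_0$ and $I_e=\hat R$ otherwise. We get $J:=\bigcap J_e\hat R\ne0$.

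The ideal $J$ is preserved by all maps $F^j_*\hat R\to\hat R$. Choose $0\ne c\in R$ such that $R[1/c]$ is regular. Then $\hat R[1/c]$ is regular, hence strongly $F$-regular, so $J$ generates the unit ideal in this ring. Thus a power of $c$ lies in $J\cap R=\bigcap J_e$.
\end{proof}

\subsection{The corrected discriminant}

Let $V$ be a $\lambda$-connection of rank $r\le p$. A \emph{chain} starting at $V$ is a finite, possibly empty, sequence of steps of the following two types.
\begin{enumerate}
\item[(G)] The current term $V'$ is replaced by $(\Gr_NV')^{**}$ for some Griffiths transverse filtration $N^\bullet$. The weight of this step at $x$ is $-d_x(V',N)$.
\item[(C)] The current term $\cE$, which must have been obtained by a step (G), is replaced by $C^{-1}\cE$. The weight of this step at $x$ is $p^{-2}g_x(\cE)$.
\end{enumerate}
No semistability is required here. The weight $w_x$ of a chain is the sum of the weights of its steps, where a step preceded by exactly $m$ steps of type (C) is counted with the factor $p^{-2m}$. If a chain has $m$ steps of type (C) and ends with $V'$, then Lemma \ref{defect-formula} and \eqref{Cartier-formula} give
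$$p^{-2m}\int_X\Delta(V')=\int_X\Delta(V)+2r\sum_xw_x\,[x].$$
So the following number measures how much normalized discriminant the point $x$ can create.

\begin{Definition}
Let $\delta_x(V)$ be the supremum of $w_x$ over all chains starting at $V$. We set
$$\int_X\hD(V)=\int_X\Delta(V)+2r\sum_x\delta_x(V)\,[x].$$
\end{Definition}

Griffiths transverse filtrations correspond bijectively to those of the generic fibre. Hence $\delta_x(V)$ depends only on the restrictions of $(V,\nabla)$ and of the lifting to $P_x$. The first part of the next lemma shows that the sum above is finite.

\begin{Lemma}\label{monotonicity}
\begin{enumerate}
\item We have $0\le\delta_x(V)\le\frac{r(r-1)(2r-1)}{6(p^2-1)}\,\varepsilon_x$. In particular, $\delta_x(V)=0$ for $x\in U$.
\item Let $N^\bullet$ be a Griffiths transverse filtration and $\cE=(\Gr_NV)^{**}$. Then $\int_X\hD(V)\ge\int_X\hD(\cE)$. If these forms are equal then $(\cE/\Gr_NV)|_U$ is supported in codimension $\ge3$.
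\item If $\cE$ is a system of Hodge sheaves of rank $\le p$ then $p^2\int_X\hD(\cE)\ge\int_X\hD(C^{-1}\cE)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The empty chain has weight $0$, and steps (G) have non-positive weights. For a system of Hodge sheaves of rank $r$ we have $\sum i^2\rk\cE^i\le\sum_{i<r}i^2$, as all $\cE^i$ are non-zero. So (1) follows from Lemma \ref{gain} and the equality $\sum_{m\ge1}p^{-2m}=1/(p^2-1)$.

We can put the step $V\mapsto\cE$ in front of any chain starting at $\cE$. This gives $\delta_x(V)\ge\delta_x(\cE)-d_x(V,N)$. So all coefficients in
$$\int_X\hD(V)-\int_X\hD(\cE)=2r\sum_x\bigl(d_x(V,N)+\delta_x(V)-\delta_x(\cE)\bigr)[x]$$
are non-negative. If the left hand side is zero then, evaluating on ample line bundles, we see that they all vanish. For $x\in U$ the coefficient is the length of $\cE/\Gr_NV$ at $x$. This proves (2).

In (3), the filtration by the sheaves $\bigoplus_{j\ge i}\cE^j$ gives a step (G) of weight $0$ from $\cE$ to itself. We follow it by the step (C) and then by any chain starting at $C^{-1}\cE$. This gives $p^2\delta_x(\cE)\ge g_x(\cE)+\delta_x(C^{-1}\cE)$, and we conclude by \eqref{Cartier-formula}.
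\end{proof}

Theorem \ref{main-tight} (1) follows from \eqref{Cartier-formula}, Proposition \ref{characterization} and Lemma \ref{monotonicity} (1).

\section{Local freeness for arbitrary singularities}

In this section we prove Theorem \ref{main}. Then we show how to bound $\hD$ using a resolution of singularities.

\subsection{A criterion for sequences of sheaves}

The first lemma is \cite[Lemma 1.9]{La-Simpson}.

\begin{Lemma}\label{splitting}
Let $V$ be a filtered reflexive sheaf on a smooth variety. Assume that $\cE=(\Gr V)^{**}$ is locally free and that $\cE/\Gr V$ is supported in codimension $\ge3$. Then $\Gr V=\cE$ and $V$ is locally free.
\end{Lemma}

\begin{proof}
We can assume that the variety is affine. On the complement of the support of $\cE/\Gr V$ the bundle $\cHom(\cE,\cE)$ has no first cohomology, so the filtration splits there. The splitting extends by reflexivity.
\end{proof}

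\begin{Proposition}\label{criterion}
Let $V_m$, $m\ge-1$, be filtered reflexive sheaves on $X$ and let $\cE_m=(\Gr V_{m-1})^{**}$. Assume that
\begin{enumerate}
\item $(\cE_m/\Gr V_{m-1})|_U$ is supported in codimension $\ge3$ for all $m\ge0$,
\item $V_m|_U$ is locally isomorphic to $F^*\cE_m|_U$ for all $m\ge0$,
\item some reflexive twists $\cE'_m$ of $\cE_m$ by Weil divisors form a bounded set.
\end{enumerate}
Then $V_m|_U$ and $\Gr V_m|_U$ are locally free for all $m\ge-1$.
\end{Proposition}

\begin{proof}
By Lemma \ref{splitting} it is enough to show that all $\cE_m|_U$ are locally free. Suppose this is false. Among the points of $U$ at which some $\cE_m$ is not free, choose a point $y$ of the smallest codimension $c$. Then $c\ge3$. Let $A=\cO_{U,y}$. All $\cE_m$ are locally free on the punctured spectrum of $A$. So by Lemma \ref{splitting} the modules $T_m=(\cE_m/\Gr V_{m-1})_y$ have finite length.

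For a sheaf $\cG$ that is locally free on this punctured spectrum we set
$$\nu(\cG)=\sum_{i=1}^{c-2}\ell\left(\Ext^i_A(\cG_y,A)\right).$$
A reflexive $A$-module has projective dimension $\le c-2$. So $\nu(\cE_m)>0$ for some $m$.

Since $\Ext^i_A(T_{m+1},A)=0$ for $i<c$, we have $\nu(\cE_{m+1})=\nu(\Gr V_m)$. The long exact sequences of Ext modules give $\nu(\Gr V_m)\ge\nu(V_m)$. By (2) and flatness of the Frobenius morphism of $A$ we have $\nu(V_m)=p^c\nu(\cE_m)$. Therefore
$$\nu(\cE_{m+1})\ge p^c\nu(\cE_m)$$
for all $m\ge 0$, and $\nu(\cE'_m)=\nu(\cE_m)$ tends to infinity.

Embed $X$ into a projective space $\PP$ and let $j$ be the codimension of $y$ in $\PP$. By (3), for fixed $i$ the sheaves
$$\cExt^j_\PP\left(\cExt^i_X(\cE'_m,\cO_X),\cO_\PP\right)$$
form a bounded set, so they have finitely many Hilbert polynomials. They are supported in codimension $\ge j$, and hence their lengths at $y$ are bounded. But for $i\ge1$ these lengths are equal to $\ell(\Ext^i_A((\cE'_m)_y,A))$ by local duality. So $\nu(\cE'_m)$ is bounded, a contradiction.
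\end{proof}

\subsection{The main result}

\begin{Theorem}\label{main-multi}
Let $L=(L_1,\ldots,L_{n-1})$ be a collection of ample line bundles on $X$. Let $V$ be a slope $L$-semistable $\lambda$-connection of rank $r\le p$ such that
$$\int_X\hD(V)L_1\ldots\widehat{L_i}\ldots L_{n-1}\le0$$
for $i=1,\ldots,n-1$. Let $S_{-1}^\bullet$ be a Griffiths transverse filtration of $V_{-1}:=V$ with slope $L$-semistable associated graded Higgs sheaf. For $m\ge0$ set
$$\cE_m=(\Gr_{S_{m-1}}V_{m-1})^{**}\quad\hbox{and}\quad V_m=C^{-1}\cE_m,$$
and let $S_m^\bullet$ be Simpson's filtration of $V_m$. Then:
\begin{enumerate}
\item all $V_m$ and $\cE_m$ are slope $M$-semistable for every collection $M$ of $n-1$ nef line bundles,
\item all the forms $\int_X\hD(V_m)$ and $\int_X\hD(\cE_m)$ vanish,
\item all $V_m|_U$ and $\Gr_{S_m}V_m|_U$ are locally free.
\end{enumerate}
\end{Theorem}

\begin{proof}
By (C3) and Theorem \ref{Simpson-filtration} the sequence is well defined and all its terms are slope $L$-semistable. Lemma \ref{monotonicity} gives
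\begin{equation}\label{decreasing}
\int_X\hD(V_{-1})\ge\int_X\hD(\cE_0)\ge p^{-2}\int_X\hD(V_0)\ge p^{-2}\int_X\hD(\cE_1)\ge p^{-4}\int_X\hD(V_1)\ge\ldots
\end{equation}

\emph{Step 1. Boundedness.} As in \cite{La-Simpson}, write $p^m=q_mr+r_m$ with $0\le r_m<r$, and let $\cE'_m$ be the reflexive twist of $\cE_m$ by $-q_mc_1(V)$. Since $c_1(\cE_m)=p^mc_1(V)$, we have $c_1(\cE'_m)=r_mc_1(V)$. Moreover,
\begin{equation}\label{comparison}
\int_X\Delta(\cE'_m)=\int_X\Delta(\cE_m)\le\int_X\hD(\cE_m).
\end{equation}
So by \eqref{decreasing} the numbers $\int_X\ch_2(\cE'_m)L_1\ldots\widehat{L_i}\ldots L_{n-1}$ are bounded from below.

Embed $\Omega$ into a sum of copies of $A|_U$ for an ample line bundle $A$ on $X$. Let $\cG$ be a proper non-zero step of the Harder--Narasimhan filtration of the sheaf $\cE_m$. It is not a Higgs subsheaf, so on $U$ there is a non-zero map $\cG\to(\cE_m/\cG)\otimes A$. Hence consecutive Harder--Narasimhan slopes differ by at most $AL_1\ldots L_{n-1}$, and $\mu_{\max,L}(\cE'_m)$ is bounded. By Theorem \ref{boundedness} the set $\{\cE'_m\}_{m\ge0}$ is bounded.

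\medskip

\emph{Step 2. Semistability.} Here we follow the proof of \cite[Theorem 5.2]{La-Simpson}. Suppose that some term of the sequence has an invariant subsheaf whose $M$-slope exceeds that of the term by $\eta>0$. Passing to the associated graded and saturating does not decrease this excess, and $C^{-1}$ multiplies it by $p$. So the sheaves $\cE'_m$ have subsheaves of arbitrarily large $M$-slope. But their duals form a bounded set, so all $\cE'_m$ embed into a sum of copies of one line bundle. This contradiction proves (1).

\medskip

\emph{Step 3. Discriminants.} Let us evaluate \eqref{decreasing} on a collection of $n-2$ ample line bundles. By \eqref{comparison} and Corollary \ref{lower-bound}, the values of $\int_X\hD(\cE_m)$ are bounded from below independently of $m$. So the non-increasing sequence \eqref{decreasing} has a non-negative limit. Thus all the forms in \eqref{decreasing} are non-negative on ample collections. By assumption they must then vanish on $(L_2,\ldots,L_{n-1})$. A linear form that is non-negative on the ample cone and vanishes at an ample class is zero. Applying this to one variable at a time, we get (2).

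\medskip

\emph{Step 4. Local freeness.} By (2) and Lemma \ref{monotonicity} (2), the sheaves $(\cE_m/\Gr_{S_{m-1}}V_{m-1})|_U$ are supported in codimension $\ge3$. So (3) follows from (C1), Step 1 and Proposition \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $\int_X\hD(V)H^{n-2}\le0$. We apply Theorem \ref{main-multi} with all $L_i=H$ and with Simpson's filtration as $S_{-1}^\bullet$. It shows that $\int_X\hD(V)=0$, which proves the inequality. It also gives (1), (2) and (4). To get (3) we take $S^\bullet_{-1}=N^\bullet$.
\end{proof}

Together with Lemma \ref{monotonicity} (1), this gives Bogomolov's inequality for the usual discriminant with an error term.

\begin{Corollary}
Every slope $H$-semistable $\lambda$-connection $V$ of rank $r\le p$ satisfies
$$\int_X\Delta(V)H^{n-2}\ge-\frac{r^2(r-1)(2r-1)}{3(p^2-1)}\sum_x\varepsilon_x\,[x]\,H^{n-2}.$$
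\end{Corollary}

\subsection{Comparison with a resolution}

The following proposition allows one to check the equality in Theorem \ref{main} without computing the numbers $\delta_x$.

\begin{Proposition}\label{resolution}
Let $f:Y\to X$ be a birational morphism from a smooth projective variety, which is an isomorphism over $U$. Let $B$ be a simple normal crossing divisor on $Y$ extending $D_U$, and assume that $(\tilde U,\tilde D_U)$ extends to a lifting of $(Y,B)$. Let $W$ be a $\lambda$-connection on $(Y,B)$ of rank $r\le p$ with trivial determinant, and let $V=(f_*W)^{**}$. Then for every ample $H$ we have
$$\int_X\hD(V)H^{n-2}\le\int_Y\Delta(W)(f^*H)^{n-2}.$$
\end{Proposition}

\begin{proof}
Let $x\in X$ have codimension $2$ and let $Y_x=Y\times_X\Spec R_x$. For a torsion free sheaf $\cG$ on $Y$ we use Wahl's local Euler characteristic (see \cite{Wa})
$$\chi_x(\cG)=\ell\left(\Gamma(P_x,\cG)/\Gamma(Y_x,\cG)\right)+\ell\left(H^1(Y_x,\cG)\right),$$
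and we set $\rho_x(\cG)=\liminf p^{-2e}\chi_x(F^{e*}\cG)\ge0$. The sheaves $R^if_*\cG$ with $i\ge2$ are supported in codimension $\ge3$. So \eqref{ch2} and the Leray spectral sequence give
$$\sum_x\rho_x(W)\,[x]\,H^{n-2}\le\int_X\ch_2(V)H^{n-2}-\int_Y\ch_2(W)(f^*H)^{n-2}.$$
As the first Chern classes vanish, it remains to show that $\delta_x(V)\le\rho_x(W)$.

A chain starting at $V$ extends to a chain on $(Y,B)$ starting at $W$, by saturating the filtrations. For a filtered sheaf $\cG$ on $Y$, the long exact cohomology sequences on $Y_x$ and on $P_x$ show that
$$\chi_x(\cG)+\ell(Q(\cG|_{P_x}))=\chi_x(\Gr\cG)\ge\chi_x((\Gr\cG)^{**}),$$
with equality if $\Gr\cG$ is reflexive. We apply this to all Frobenius pullbacks. It follows that a step (G) from $W'$ to $W''$ has weight at most $\rho_x(W')-\rho_x(W'')$, and a step (C) has weight $\rho_x(W')-p^{-2}\rho_x(W'')$. Summing over the steps, we see that the weight of the chain is at most $\rho_x(W)$.
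\end{proof}

\section{Log canonical singularities}

In this section we prove Theorem \ref{main-tight} (2). We assume that $p>5$ and that $(X,D)$ is log canonical at a point $x$ of codimension $2$. On any resolution $Y$ we write $B$ for the sum of the strict transform $D_Y$ of $D$ and the reduced exceptional divisor.

\subsection{Choice of a resolution}

Let $R$ be the strict henselization of $R_x$. Its residue field $\kappa$ is separably closed, but it is not perfect if $n>2$. Degrees and intersection numbers are computed over $\kappa$. For an exceptional curve $E$ on a resolution of $\Spec R$ we set $\kappa_E=H^0(E,\cO_E)$ and $B_E=(B-E)|_E$.

A \emph{twig} is a chain $\Gamma=E_1+\ldots+E_l$ of exceptional curves isomorphic to $\PP^1_\kappa$ that meets the rest of $B$ at only one point, at which $E_1$ meets another exceptional curve $E_0$. We set $d_\Gamma=\det(-E_iE_j)_{1\le i,j\le l}$. The following lemma is a consequence of the classification of log canonical surface singularities (see \cite[Section 3.3]{Ko-Sing} and \cite[Appendix A]{Sa} for arbitrary residue fields).

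\begin{Lemma}\label{twigs}
There exist a log resolution $Y$ of $(\Spec R,D)$ and a possibly empty set $\cT$ of disjoint twigs on $Y$ with the following properties:
\begin{enumerate}
\item Every exceptional curve $E$ is smooth over $\kappa_E$, and $B_E$ is \'etale over $\kappa_E$.
\item The numbers $d_\Gamma$, $\Gamma\in\cT$, are prime to $p$.
\item If an exceptional curve $E$ is not contained in a twig from $\cT$ then
$$\deg\omega_E(B_E)\le\sum_{\Gamma\in\cT,\ \Gamma\cap E\ne\emptyset}\frac1{d_\Gamma}.$$
\item If $\cT\ne\emptyset$ then $R$ is a rational singularity, all exceptional curves are isomorphic to $\PP^1_\kappa$, and all double points of $B$ are $\kappa$-rational.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $f:Y\to\Spec R$ be the minimal resolution. Write $K_Y+\Theta=f^*(K_R+D)$, where $\Theta=D_Y+\sum a_iE_i$ and $0\le a_i\le1$.

\medskip

\emph{Case 1.} Assume that $\Theta=B$. Then $(Y,B)$ is log canonical, so $B$ has only nodes (see \cite[Theorem 2.31]{Ko-Sing}). Blowing them up, we get a log resolution on which $K_Y+B$ is still numerically trivial. So $\deg\omega_E(B_E)=0$ for every exceptional curve $E$. Thus either $E$ is a regular conic over $\kappa_E$ and $B_E$ is reduced of degree $2$ over $\kappa_E$, or $E$ is a regular curve of arithmetic genus $1$ and $B_E=0$. Such curves are smooth for $p>3$ by Tate's genus change theorem (see \cite[Theorem 1.1]{PW}). So we can take $\cT=\emptyset$.

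\medskip

\emph{Case 2.} Assume that $\Theta\ne B$. The degrees $r_i=[\kappa_{E_i}:\kappa]$ are powers of $p$. We claim that they are all equal. Let $b_i=-E_i^2/r_i$ and $\sigma_i=(\Theta-a_iE_i)E_i/r_i\ge 0$, and let $g_i$ be the arithmetic genus of $E_i$ over $\kappa_{E_i}$. By adjunction
$$(1-a_i)b_i=2-2g_i-\sigma_i.$$
If $g_i=0$ then $b_i\ge2$ by minimality, and if $g_i>0$ then $\sigma_i=0$. In both cases $\sigma_i\le2a_i$. Suppose that $E_i$ meets $E_j$ and $r_j\ge pr_i$. Since $E_iE_j\ge r_j$, we get $pa_j\le\sigma_i\le2a_i$ and $a_i\le\sigma_j\le2a_j$. Hence $a_i=a_j=0$ and $b_i=b_j=2$. Now negative definiteness gives $4r_ir_j>(E_iE_j)^2\ge pr_ir_j$, which is absurd. This proves the claim.

Let $r_0$ be the common value of the $r_i$. After dividing by $r_0$, the intersection numbers are integers that satisfy the same relations as over an algebraically closed field. So the numerical classification (see \cite{Al} or \cite[3.39 and 3.40]{Ko-Sing}) applies. It shows that all $g_i$ vanish, $B$ has simple normal crossings, $R$ is rational, and the dual graph of $B$ is one of the following trees:
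\begin{enumerate}
\item[(a)] a chain;
\item[(b)] a chain, possibly of length one, with a pair of $(-2)$-curves attached to one end or to each end;
\item[(c)] a central curve with three chains attached, whose determinants are $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, $(2,3,6)$, $(2,4,4)$ or $(3,3,3)$; in this case $D=0$.
\end{enumerate}
The fundamental cycle $Z$ of a rational singularity satisfies $-Z(Z+K_Y)=2\chi(\cO_Z)=2$. So $r_0$ divides $2$, and hence $r_0=1$. Every $E_i$ is now an integral conic over a separably closed field of characteristic $\ne2$, so $E_i\simeq\PP^1_\kappa$. We take $\cT=\emptyset$ in case (a), the attached $(-2)$-curves in case (b), and the three chains in case (c). Then $d_\Gamma\le6$, and (3) is read off from the graph.
\end{proof}

\subsection{Extension theorem for Frobenius pullbacks of forms}

Below $\Omega_Y(\log B)$ is the sheaf of logarithmic $1$-forms over $k$. It is locally free of rank $n$.

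\begin{Theorem}\label{extension}
Let $Y\to\Spec R_x$ be a log resolution of $(\Spec R_x,D)$. Then for all $e\ge0$ we have
$$\Gamma(Y,F^{e*}\Omega_Y(\log B))=\Gamma(P_x,F^{e*}\Omega).$$
\end{Theorem}

\begin{proof}
By faithful flatness we can replace $R_x$ by its strict henselization $R$. The assertion does not depend on the log resolution. Indeed, any two of them are dominated by a third one, logarithmic forms pull back to logarithmic forms, and regularity of a section can be checked in codimension $1$. So we can take $Y$ and $\cT$ as in Lemma \ref{twigs}. Let $q=p^e$.

Let $s$ be a non-zero section over the punctured spectrum. Let $Z$ be the exceptional divisor whose coefficients are the exact pole orders of $s$, counted as negative for zeros. We need to show that $Z\le0$. Let $Z'$ be the exceptional $\QQ$-divisor that has the same coefficients as $Z$ outside the twigs from $\cT$ and has intersection number $0$ with every curve in these twigs. We will prove that
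\begin{enumerate}
\item[(i)] $Z\le Z'$,
\item[(ii)] $Z'E\ge0$ for every exceptional curve $E$ outside the twigs.
\end{enumerate}
By (ii) and the negativity lemma $Z'\le0$, so this is sufficient.

\medskip

\emph{Step 1. A basis along a twig.} Let $\Gamma=E_1+\ldots+E_l\in\cT$ be attached to $E_0$, and let $d=d_\Gamma$ and $b_i=-E_i^2$. Since $R$ is henselian, through a general $\kappa$-point of any exceptional curve there passes a transversal curve that meets the exceptional locus nowhere else. Let $E_{l+1}$ be such a curve for $E_l$. Define integers $m_i,n_i$ for $0\le i\le l+1$ by $m_{l+1}=n_0=0$, $m_l=n_1=1$ and
$$m_{i-1}+m_{i+1}=b_im_i,\qquad n_{i-1}+n_{i+1}=b_in_i\qquad(1\le i\le l).$$
Then $m_0=n_{l+1}=d$ and $m_in_{i+1}-m_{i+1}n_i=d$ for all $i$. The divisors $M=\sum m_iE_i$ and $N=\sum n_iE_i$ have degree $0$ on $E_1,\ldots,E_l$. Adding multiples of transversal curves disjoint from $\Gamma$, we can make them numerically trivial on $Y$. As $R$ is rational, they then become principal (see \cite[Theorem 12.1]{Li}). So there are rational functions $u$ and $v$ whose divisors near $\Gamma$ are $M$ and $N$.

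Let $t_1,\ldots,t_{n-2}\in R$ lift a $p$-basis of $\kappa$. We claim that
\begin{equation}\label{basis}
d\log u,\quad d\log v,\quad dt_1,\ \ldots,\ dt_{n-2}
\end{equation}
is a basis of $\Omega_Y(\log(B+E_{l+1}))$ near $\Gamma$. It is a basis at the points $E_{i-1}\cap E_i$, because there the matrix of residues of the first two forms has determinant $d\ne0$ in $k$. The determinant of $\Omega_Y(\log(B+E_{l+1}))$ has degree $0$ on each of $E_1,\ldots,E_l$, since these rational curves meet the rest of $B+E_{l+1}$ at two points (see \eqref{quotients} below). So the wedge product of the forms \eqref{basis} has no zeros on $\Gamma$, as claimed.

\medskip

\emph{Step 2. Proof of (i).} Let us write
$$s=\alpha\cdot F^{e*}d\log u+\beta\cdot F^{e*}d\log v+\sum_j\gamma_j\cdot F^{e*}dt_j.$$
Near $\Gamma$ the rational functions $\alpha,\beta,\gamma_j$ are regular off the exceptional locus. Their pole orders along $E_0$ are bounded by the coefficient of $E_0$ in $Z'$. Among the forms \eqref{basis} only $d\log v$ has a non-zero residue along $E_{l+1}$. As $E_{l+1}$ is not a component of $B$, the function $\beta$ vanishes along $E_{l+1}$ to order $\ge q$. Now consider the $\QQ$-divisors
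\begin{equation}\label{effective}
\divi(\alpha)+Z',\qquad\divi(\beta)+Z'-\frac qdN,\qquad\divi(\gamma_j)+Z',
\end{equation}
omitting the functions that are zero. They have degree $0$ on $E_1,\ldots,E_l$, and all their other components that meet $\Gamma$ have non-negative coefficients. By the negativity lemma they are effective near $\Gamma$. This proves (i).

\medskip

\emph{Step 3. Proof of (ii).} Let $E$ be an exceptional curve. The residue sequence and Lemma \ref{twigs} (1) give a filtration of $\Omega_Y(\log B)|_E$ whose successive quotients, starting with the subbundle, are
\begin{equation}\label{quotients}
\Omega_{\kappa_E/k}\otimes_{\kappa_E}\cO_E,\qquad\omega_E(B_E),\qquad\cO_E.
\end{equation}
By the choice of $Z$, the section $s$ induces a non-zero section of $F^{e*}\Omega_Y(\log B)\otimes\cO_Y(Z)|_E$. Take its leading term with respect to this filtration. If it lies in the first quotient, take one of its non-zero components, using the basis $dt_j$ when $\cT\ne\emptyset$. We obtain a non-zero section $\bar s$ of $\cO_Y(Z)|_E$ or of $\omega_E(B_E)^{\otimes q}\otimes\cO_Y(Z)|_E$.

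Assume now that $E$ lies outside the twigs. Let $\Gamma\in\cT$ meet $E=E_0$ at the point $y$, and let $z_\Gamma$ be the coefficient of $E_1$ in $Z-Z'$. Note that $Z'E=ZE-\sum_\Gamma z_\Gamma$, where the sum is over the twigs meeting $E$. Near $y$ the forms $dt_j$, $d\log v$ and $d\log u$ give bases of the three quotients \eqref{quotients}. So in the first case $\bar s$ is given near $y$ by $\alpha$ or by some $\gamma_j$. Since the divisors \eqref{effective} are effective, $\bar s$ vanishes at $y$ to order $\ge z_\Gamma$. Hence $ZE\ge\sum z_\Gamma$. In the second case $\bar s$ is given by $\beta$. As $n_1=1$, it vanishes at $y$ to order $\ge z_\Gamma+q/d_\Gamma$. Hence
$$Z'E\ge q\left(\sum_\Gamma\frac1{d_\Gamma}-\deg\omega_E(B_E)\right)\ge0$$
by Lemma \ref{twigs} (3). In both cases we get (ii).
\end{proof}

\subsection{Proof of Theorem \ref{main-tight} (2)}

Let $Y\to\Spec R_x$ be induced by a liftable log resolution. The obstruction to lifting the Frobenius morphism of $(Y,B)$ restricts to $\ob_x$. So $F^{e*}\ob_x$ is the restriction of a class $\eta_e\in H^1(Y,\cG_e)$, where $\cG_e$ is the dual of $F^{(e+1)*}\Omega_Y(\log B)$.

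Let us identify the canonical module $\omega$ of $R_x$ with the ideal of an effective Weil divisor, and let $A\subset Y$ be the strict transform of this divisor. The module $H^1(Y,\cO_Y(-A))$ has finite length, so it is killed by some $0\ne c\in R_x$.

Let $\varphi:\cG_e|_{P_x}\to\omega|_{P_x}\subset\cO_{P_x}$ be any map. By Theorem \ref{extension} it extends to a map $\cG_e\to\cO_Y$, and this extension has values in $\cO_Y(-A)$. Therefore $\varphi$ sends $c\cdot F^{e*}\ob_x$ to the restriction of $c\,\varphi(\eta_e)=0$. But by local duality, for every finite $R_x$-module $G$ the natural map
$$H^2_\fm(G)\to\operatorname{Hom}\left(\operatorname{Hom}(G,\omega),H^2_\fm(\omega)\right)$$
is an isomorphism. Taking $G=\Gamma(P_x,\cG_e)$, we get $c\cdot F^{e*}\ob_x=0$. Since $c$ does not depend on $e$, the pair $(X,D)$ is tightly $F$-liftable at $x$. This finishes the proof of Theorem \ref{main-tight}, and Corollary \ref{main-lc} follows. \qed

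\section{Examples and applications}

In this section we prove Theorem \ref{main-examples} and we give an example of equality in Theorem \ref{main} with a non-zero correction. We end with an application in characteristic zero.

\subsection{Counterexamples for the usual discriminant}

\begin{Lemma}\label{product}
Let $S$ be a normal projective surface with an ample line bundle $L$ and a non-zero map $L|_{S_{reg}}\to\Omega^1_{S_{reg}}$. Then on $X=S\times\PP^1$ there exist $H$ and $(V,\theta)$ as in Theorem \ref{main-examples}.
\end{Lemma}

\begin{proof}
We write $L$ and $h$ for the divisor classes on $X$ of the pullbacks of $L$ and $\cO_{\PP^1}(1)$. Let $m\gg0$ and let $V$ be the cokernel of a general map
$$\cO_X\to\cO_X(mL)\oplus\cO_X(h)\oplus\cO_X((m-1)L+h).$$
This map vanishes at a finite non-empty set of points of $X_{reg}$. At these points $V$ has projective dimension $1$, and elsewhere it is locally free. So $V$ is reflexive of rank $2$ and $V|_{X_{reg}}$ is not locally free. We have an exact sequence
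$$0\to\cO_X((m-1)L+h)\to V\to I_Z(mL+h)\to0,$$
where $Z$ is the curve defined by the first two components of the map. On $X_{reg}$ we define $\theta$ as the composition
$$V\to\cO(mL+h)\to\cO((m-1)L+h)\otimes\Omega^1\to V\otimes\Omega^1.$$
Its square is zero, so it is a Higgs field and every invariant subsheaf of rank $1$ lies in $\ker\theta=\cO_X((m-1)L+h)$. Hence $(V,\theta)$ is slope stable for every ample polarization. The sheaf $V$ is locally free on a general hypersurface, so its discriminant is $4c_2-c_1^2=4mLh-L^2$. For $H=L+4mh$ we get $\int_X\Delta(V)H=0$, whereas $\int_X\Delta(V)h=-L^2h<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-examples}]
It is enough to find a surface $S$ as in Lemma \ref{product} with the required singularities and lifting.

(1) Let $(a,b)=(2,3)$ if $p\ge5$, $(a,b)=(2,5)$ if $p=3$, and $(a,b)=(3,5)$ if $p=2$. Let $g(s,t)$ be a binary form of degree $ab$ with simple roots. Consider the surface
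$$S=\{u^a+v^b+g(s,t)^p=0\}\subset\PP(pb,pa,1,1).$$
Its affine cone is a hypersurface that is singular only along $u=v=g=0$, so $S$ is normal. We lift $S$ to $W(k)$ by lifting $g$. The surface $S$ has two kinds of singular points.

At the points $u=v=g=0$ the lifting is \'etale locally the hypersurface $u^a+v^b+z^p=0$ over $W(k)$. The numbers $a,b,p$ are pairwise coprime. So every sum of at least two of these three monomials defines a hypersurface in $\GG_m^3$ that is smooth over $\ZZ$. Hence a regular subdivision of the dual fan of the Newton polyhedron, leaving the boundary of the octant unchanged, gives a simultaneous log resolution over $W(k)$. For $p\le5$ this singularity is a rational double point of type $E_8$.

The remaining singular point is the unique point with $s=t=0$. Near it $u$ and $v$ are invertible, and some Laurent monomial $\mu$ in $u,v$ has weight $p$. So there $\cO_S(p)$ is invertible, and the ambient space is the product of $\GG_m$, with coordinate $u^a/v^b$, and the cone over the rational normal curve of degree $p$, with coordinates $s^it^{p-i}/\mu$. The equation $u^a/v^b+1+g^p/v^b=0$ shows that the projection of $S$ to this cone is \'etale at our point, also over $W(k)$. So this point is klt, and blowing up the vertex gives a simultaneous log resolution. Thus $S$ is log liftable, and it is klt for $p\le5$.

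On the chart $t=1$ we have $au^{a-1}du+bv^{b-1}dv=0$. So the form
$$\eta=\frac{du}{bv^{b-1}}=-\frac{dv}{au^{a-1}}$$
is regular on the smooth locus of this chart. The weights of $u$ and $v$ are divisible by $p$. Hence the analogous form on the chart $s=1$ is equal to $(s/t)^N\eta$, where $N=p(ab-a-b)>0$. These two forms define a non-zero map from the ample line bundle $L=\cO_S(N)$ to $\Omega^1_{S_{reg}}$.

\medskip

(2) Here we use Koll\'ar's construction (see \cite[Section V.5]{Ko-RC}). Let $S\subset\PP^3$ be given by $z^p=f(x_0,x_1,x_2)$, where $f$ is a general form of degree $p$. This surface lifts to $W(k)$. The critical points of $f$ are non-degenerate, so $S$ has only singularities of type $A_{p-1}$. Let $\pi:S\to\PP^2$ be the projection. On $S_{reg}$ the image of $\pi^*\Omega^1_{\PP^2}\to\Omega^1_S$ is the cokernel of $df:\cO_S(-p)\to\pi^*\Omega^1_{\PP^2}$. This is the restriction of the ample line bundle $L=\cO_S(p-3)$.
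\end{proof}

\subsection{Equality with a non-zero correction}

\begin{Example}
Let $C$ be a smooth projective curve of genus $g\ge2$ and let $Y=C\times C$, with the lifting induced by a lifting of $C$. The Stein factorization of the difference map from $Y$ to the Jacobian of $C$ gives a morphism $f:Y\to X$ that contracts exactly the diagonal. The resulting singularity is not log canonical. Let $U$ be its complement and $D=0$.

Let $\vartheta$ be the pullback of a theta characteristic by the first projection. The bundle $W=\vartheta\oplus\vartheta^{-1}$ has a Higgs field given by $\vartheta^2\subset\Omega^1_Y$, and the Higgs sheaf $V=(f_*W)^{**}$ is slope stable. The diagonal has self-intersection $2-2g$ and $\vartheta$ has degree $g-1$ on it. So Mumford's self-intersection number of $f_*\vartheta$ is $(g-1)/2$ and
$$\int_X\Delta(V)=2-2g<0.$$
On the other hand $\int_Y\Delta(W)=0$. By Proposition \ref{resolution} and Theorem \ref{main} we have $\int_X\hD(V)=0$. So at the singular point $\delta_x(V)=(g-1)/2$, and no smaller correction would restore Bogomolov's inequality.
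\end{Example}

\subsection{Bogomolov's inequality in characteristic zero}

In \cite{La-IntersII} Langer defined discriminants of reflexive sheaves on all normal projective varieties in characteristic zero. His \cite[Theorem 0.4]{La-IntersII} gives the following description, valid in any characteristic:
$$\int_X\Delta(\cE)H^{n-2}=\inf\frac{\int_Z\Delta(\cF)(f^*H)^{n-2}}{\deg f}.$$
Here $f:Z\to X$ runs over alterations from smooth projective varieties, and $\cF$ runs over vector bundles on $Z$ that agree with the pullback of $\cE$ over a big open subset of the Stein factorization of $f$. The following inequality was expected in the introduction to \cite{La-Bog}, where it is proven if $X$ has quotient singularities in codimension $2$.

\begin{Corollary}
Let $X$ be a normal projective variety over an algebraically closed field of characteristic zero, and let $D$ be a reduced divisor such that $(X,D)$ is log canonical in codimension $2$. Let $H$ be ample. Then every slope $H$-semistable reflexive logarithmic Higgs sheaf $(\cE,\theta)$ satisfies $\int_X\Delta(\cE)H^{n-2}\ge0$.
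\end{Corollary}

\begin{proof}
Otherwise there is a pair $(f,\cF)$ as above with $\int_Z\Delta(\cF)(f^*H)^{n-2}<0$. Choose a log resolution of $(X,D)$ that is an isomorphism over the simple normal crossing locus. We spread out all these data over a smooth $\ZZ$-algebra, as in the proof of \cite[Theorem 7.2]{La-Bog}. Consider the geometric fibre over a general closed point, of characteristic $p>\max(5,\rk\cE)$. It is normal, and it is log canonical and log liftable in codimension $2$. The reduction of $(\cE,\theta)$ is slope semistable by openness of semistability. The reduction of $(f,\cF)$ shows that its discriminant is negative on $H^{n-2}$. This contradicts Corollary \ref{main-lc}.
\end{proof}

\begin{thebibliography}{GKPT}

\bibitem[Al]{Al} V. Alexeev, Classification of log canonical surface singularities: arithmetical proof, in \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque {\bf 211} (1992), 47--58.

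\bibitem[dS]{dS} J. P. dos Santos, Fundamental group schemes for stratified sheaves, \emph{J. Algebra} {\bf 317} (2007), 691--713.

\bibitem[Gr]{Gr} P. Graf, Differential forms on log canonical spaces in positive characteristic, \emph{J. London Math. Soc.} {\bf 104} (2021), 2208--2239.

\bibitem[GKPT]{GKPT} D. Greb, S. Kebekus, T. Peternell, B. Taji, Harmonic metrics on Higgs sheaves and uniformization of varieties of general type, \emph{Math. Ann.} {\bf 378} (2020), 1061--1094.

\bibitem[HH]{HH} M. Hochster, C. Huneke, Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem, \emph{J. Amer. Math. Soc.} {\bf 3} (1990), 31--116.

\bibitem[KS]{KS} T. Kawakami, K. Sato, Extending one-forms on $F$-regular singularities, arXiv:2502.17148.

\bibitem[KT]{KT} T. Kawakami, T. Takamatsu, On Frobenius liftability of surface singularities, arXiv:2402.08152.

\bibitem[Ko1]{Ko-RC} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

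\bibitem[Ko2]{Ko-Sing} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[LSZ1]{LSZ-exp} G. Lan, M. Sheng, K. Zuo, Nonabelian Hodge theory in positive characteristic via exponential twisting, \emph{Math. Res. Lett.} {\bf 22} (2015), 859--879.

\bibitem[LSZ2]{LSZ} G. Lan, M. Sheng, K. Zuo, Semistable Higgs bundles, periodic Higgs bundles and representations of algebraic fundamental groups, \emph{J. Eur. Math. Soc.} {\bf 21} (2019), 3053--3112.

\bibitem[La1]{La-Inv} A. Langer, Bogomolov's inequality for Higgs sheaves in positive characteristic, \emph{Invent. Math.} {\bf 199} (2015), 889--920.

\bibitem[La2]{La-JEMS} A. Langer, Nearby cycles and semipositivity in positive characteristic, \emph{J. Eur. Math. Soc.} {\bf 24} (2022), 3829--3872.

\bibitem[La3]{La-Inters} A. Langer, Intersection theory and Chern classes on normal varieties, arXiv:2210.08766.

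\bibitem[La4]{La-Bog} A. Langer, Bogomolov's inequality and Higgs sheaves on normal varieties in positive characteristic, arXiv:2210.08767.

\bibitem[La5]{La-Simpson} A. Langer, Simpson's correspondence on singular varieties in positive characteristic, arXiv:2302.05668, version of September 19, 2026.

\bibitem[La6]{La-IntersII} A. Langer, Intersection theory and Chern classes on normal varieties II, arXiv:2611.21118.

\bibitem[Li]{Li} J. Lipman, Rational singularities, with applications to algebraic surfaces and unique factorization, \emph{Publ. Math. IH\'ES} {\bf 36} (1969), 195--279.

\bibitem[Mo]{Mo} P. Monsky, The Hilbert--Kunz function, \emph{Math. Ann.} {\bf 263} (1983), 43--49.

\bibitem[OV]{OV} A. Ogus, V. Vologodsky, Nonabelian Hodge theory in characteristic $p$, \emph{Publ. Math. IH\'ES} {\bf 106} (2007), 1--138.

\bibitem[PW]{PW} Zs. Patakfalvi, J. Waldron, Singularities of general fibers and the LMMP, \emph{Amer. J. Math.} {\bf 144} (2022), 505--540.

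\bibitem[PT]{PT} T. Polstra, K. Tucker, $F$-signature and Hilbert--Kunz multiplicity: a combined approach and comparison, \emph{Algebra Number Theory} {\bf 12} (2018), 61--97.

\bibitem[Sa]{Sa} K. Sato, General hyperplane sections of log canonical threefolds in positive characteristic, arXiv:2303.14599.

\bibitem[Sc]{Sc} D. Schepler, Logarithmic nonabelian Hodge theory in characteristic $p$, arXiv:0802.1977.

\bibitem[Si]{Si} C. Simpson, Higgs bundles and local systems, \emph{Publ. Math. IH\'ES} {\bf 75} (1992), 5--95.

\bibitem[Wa]{Wa} J. Wahl, Second Chern class and Riemann--Roch for vector bundles on resolutions of surface singularities, \emph{Math. Ann.} {\bf 295} (1993), 81--110.

\end{thebibliography}

\end{document}
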